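\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\alt}{\mathsf{A}}
\newcommand{\sym}{\mathsf{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\ch}{\mathrm{ch}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Quotients of linear groups and permutation groups]{Bounding the degrees of quotients of\\ finite linear groups and permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
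We show that every quotient of a finite subgroup of $\GL(n,\CC)$ has a faithful complex representation of degree at most $2^{n+o(n)}$, and that degree $2^n/(n+1)$ is sometimes necessary. This settles the linear analogue of the Holt--Walton theorem with the best possible exponential constant. The previous upper bound was factorial. The main step is a sharp bound on character degrees. For permutation groups, we lower the constant of Holt and Walton from $4.5$ to $2$.
\end{abstract}

\maketitle

\section{Introduction}

The representation dimension $\rdim(G)$ of a finite group $G$ is the least degree of a faithful complex representation of $G$. It cannot increase on passing to a subgroup, but it can increase greatly on passing to a quotient. Let $f(n)$ be the largest value of $\rdim(G/N)$, where $G$ is a finite subgroup of $\GL(n,\CC)$ and $N\trianglelefteq G$.

We prove that $f(n)^{1/n}$ tends to $2$ (Theorem~\ref{quot}), and deduce the upper bound from a sharp result on character degrees (Theorem~\ref{char}). Subsection~\ref{context} describes earlier work and gives an application to permutation groups. Our extremal examples are built from the following groups.

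\begin{definition}
For $j\ge1$, let $P_j=\C_2\wr\cdots\wr\C_2$ be the iterated wreath product of $j$ copies of $\C_2$, of degree $2^j$. Let $G_j=\C_{2^{j+1}}\wr P_j$, viewed as a group of monomial matrices of degree $2^j$.
\end{definition}

\begin{theorem}\label{char}
Let $G$ be a finite subgroup of $\GL(n,\CC)$ with a normal $p$-subgroup $M$ and a normal $p'$-subgroup $L$. If $\lambda$ is a $G$-invariant linear character of $M$, then $G$ has an irreducible character $\chi$ lying over $\lambda$ such that $L\le\ker\chi$ and
\[
\chi(1)\le 2^{n-1}.
\]
Moreover, if $n=2^j$ and $G=G_j$, then $M$ and $\lambda$ can be chosen so that every irreducible character over $\lambda$ has degree $2^{n-1}$.
\end{theorem}

\begin{theorem}\label{quot}
For $n\ge2$,
\[
\frac{2^n}{n+1}\le f(n)\le 2^{\,n+O(n^{4/5}\log n)}.
\]
\end{theorem}

Both upper bounds use results that rest on the classification of finite simple groups.

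\subsection{Context, discussion, and more results}\label{context}

The question arose first for permutation groups. Let $\mu(G)$ be the least degree of a faithful permutation representation of $G$. Neumann~\cite{N} observed that a direct product of dihedral groups of order $8$, acting on $n$ points, has a quotient $Q$ with $\mu(Q)\ge2^{n/4+1}$. Kov\'acs and Praeger~\cite{KP} proved that $\mu(G/N)\le\mu(G)$ if $G/N$ has no nontrivial abelian normal subgroup. In 2002, Holt and Walton~\cite{HW} proved that $\mu(G/N)\le 4.5^{n-1}$ for all $N\trianglelefteq G\le\sym_n$.

Meyer and Reichstein~\cite{MR} used similar central products to disprove the conjecture that essential dimension cannot increase on passing to a quotient. Such products give $f(n)\ge3^{\lfloor n/3\rfloor}$. Moret\'o~\cite[Theorem E]{Mo} obtained a linear version of the Holt--Walton theorem from Jordan's theorem, namely $f(n)\le nj(n)$, and noted that no bound can be better than exponential. Here $j(n)$ is the optimal bound for the index of an abelian normal subgroup, and $j(n)=(n+1)!$ for $n\ge71$ by~\cite{C}. This left open whether $f$ grows exponentially, and we know of no later improvement. Theorem~\ref{quot} answers the question, and shows that the central products above are far from extremal.

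Our method comes from the work of Glasby, Praeger, Rosa and Verret~\cite{GPRV} on composition length. They charge each primitive layer of degree $k$ a multiple of $k-1$. These charges telescope through subdirect products and wreath products, and so give a bound that iterated wreath products attain. We charge such a layer $2^{k-1}$, and spend the charge on passing to a subgroup in which the layer has order prime to $p$. This fails for alternating and symmetric layers, which we keep and treat separately. Natural alternating sections are also set apart in~\cite{HW}.

The first part of the argument already improves the bound of Holt and Walton.

\begin{theorem}\label{perm}
If $N\trianglelefteq G\le\sym_n$, then $\mu(G/N)\le n2^{n-1}$.
\end{theorem}

We do not claim that the constant $2$ is optimal here. Two questions remain.

\begin{problem}
\begin{enumerate}[{\rm (a)}]
\item Is $f(n)/2^n$ bounded by a polynomial in $n$?
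\item Find the optimal exponential constant in Theorem~\textup{\ref{perm}}. It lies between $2^{1/4}$ and $2$.
\end{enumerate}
\end{problem}

\section{Preliminaries}

Fix a prime $p$. We use some standard facts about supplements. If $N\trianglelefteq G$ and $H$ is minimal subject to $G=HN$, then $H\cap N\le\Phi(H)$. In particular, $H$ is a $p'$-group if $G/N$ is. If $N\le\Phi(G)$, then the preimage in $G$ of an abelian normal subgroup of $G/N$ is nilpotent.

We call a permutation group of degree $k$ a \emph{giant} if it is $\alt_k$ or $\sym_k$ with $k>p$, and one of the following holds: $k\ge7$; or $k=6$ and $p\le3$; or the group is $\sym_5$ and $p=2$. In each case $p$ divides $|\alt_{k-1}|$.

\begin{lemma}\label{index}
A primitive group $X$ of degree $k$ which is not a giant has a $p'$-subgroup of index at most $2^{k-1}$.
\end{lemma}

\begin{proof}
Suppose first that $X\ge\alt_k$. If $k\le p$, take a point stabiliser, and if $k\le4$, take a Hall subgroup. In the remaining cases $(k,p)$ is $(5,2)$, $(5,3)$ or $(6,5)$, and there is a $p'$-subgroup of index $12$, $6$ or $10$, respectively.

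Now suppose that $X\not\ge\alt_k$. We may assume that $\rho=|X|/2^{k-1}>1$, so $X$ is one of the $24$ groups listed in \cite[Corollary 1.4]{Ma}. Each has a subgroup of order $4$ and a subgroup of odd order at least $5$. This suffices if $\rho\le4$. The six groups with $\rho>4$ are as follows, and each has a $2$-subgroup and a subgroup of odd order which are large enough.
\[
\begin{array}{l|cccccc}
X&\mathrm{AGL}(3,2)&\mathrm{P\Gamma L}(2,8)&M_{11}&M_{12}&\mathrm{AGL}(4,2)&M_{24}\\\hline
k&8&9&11&12&16&24\\
\lceil\rho\rceil&11&6&8&47&10&30\\
2\text{-subgroup}&64&8&16&64&1024&1024\\
\text{odd order}&21&27&55&55&21&253
\end{array}
\]
\end{proof}

\begin{lemma}\label{R}
If there is a giant of degree $k$, then $\alt_k$ has a $p'$-subgroup $R$ whose conjugacy class is invariant under $\mathrm{Aut}(\alt_k)$, and which is transitive if $p\nmid k$ and has orbits of lengths $1$ and $k-1$ otherwise. If $k\le6$, then $|R|=5$.
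\end{lemma}

\begin{proof}
Let $m=k$ if $p\nmid k$, and $m=k-1$ otherwise. If $m$ is odd, choose a prime $\ell$ dividing $m$ and let $R=\C_\ell\times\C_{m/\ell}$ act regularly on $m$ points. A generator of $\mathrm{Aut}(\C_\ell)$ gives an odd permutation normalising $R$. If $m$ is even, then $p$ is odd, and we let $R=(\C_2\wr\C_{m/2})\cap\alt_m$, which is normalised by a transposition. Thus the class of $R$ is $\sym_k$-invariant. If $k\le6$, then $R$ is a Sylow $5$-subgroup.
\end{proof}

Let $X$ be a finite irreducible primitive subgroup of $\GL(V)$, with $\dim V=d$. Let $Z$ be the group of all nonzero scalars, and put $E=ZO_p(X)$. Abelian normal subgroups of $X$ are scalar, and this has the following well-known consequences. The group $E/Z$ is elementary abelian of order $q^2$, where $q$ is a power of $p$. Commutation defines a nondegenerate alternating form on $E/Z$, with no nonzero $X$-invariant totally isotropic subspace. Also $V=T\otimes U$, where $E$ acts irreducibly on $T$ and $\dim T=q$.

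Let $Y$ be the group induced by $X$ on $E/Z$. Then $O_p(Y)=1$, and $Y\ne1$ if $q>1$. We call $X$ \emph{small} if $d=q\in\{2,3,4,5\}$. In that case the kernel of $X\to Y$ is $X\cap E$. A module or character has \emph{type} $a\in\mathbb Z$ if each $z\in Z$ acts as $z^a$.

\begin{lemma}\label{prim}
Let $a$ be an integer.
\begin{enumerate}[{\rm (a)}]
\item Unless $X$ is small and $p\mid a$, there is a $ZX$-module of type $a$ and dimension at most $2^{d-1}$ which contains every irreducible character of $E$ of type $a$.
\item If $X$ is small and $p\mid a$, then the irreducible characters of $E$ of type $a$ form a set $\Delta$ of $q^2$ linear characters. Some $ZX$-module is a direct sum of $q^2$ lines affording them.
\item In \textup{(b)}, suppose that $J\le Y'\le Y$, where $J$ is a $p'$-group fixing $e\in\Delta$. Then the $Y'$-orbit of $e$ has length at most $2^{d-1}$ in each of these cases:
\begin{enumerate}[{\rm (i)}]
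\item $p$ is odd and $J\ne1$;
\item $p=2$ and $5$ divides $|J|$;
\item $p=2$, $5\nmid|Y|$, and either $J\ne1$ or $O_3(Y)\not\le Y'$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
For a space $W$ of dimension $u$, write $a=j+ui$ with $0\le j<u$, and put $W(a)=\Lambda^jW\otimes\det^i$. This has type $a$ and dimension at most $2^{u-1}$. If $q=1$ or $p\nmid a$, then $E$ has only one irreducible character of type $a$, and $V(a)$ is as required in (a).

Suppose that $q>1$ and $p\mid a$. The irreducible characters of $E$ of type $a$ are then $q^2$ linear characters. Let $N$ be the normaliser of $E$ in $\GL(T)$. We recall from the structure of Clifford groups~\cite{BRW} that $N$ has a linear character $\nu$ of type $p$ if $p$ is odd, and of type $4$ if $p=2$. Indeed, $N=ZN_0$ with $|N_0\cap Z|=p$ or $4$, respectively. For $p$ odd, $N_0$ is the split extension of an extraspecial group by the symplectic group, in its Weil representation. For $p=2$, it is generated by the Pauli matrices, $\sqrt{-1}$, and the lifts $\frac12(1+\sqrt{-1})(1+\sqrt{-1}\,\sigma)$ of transvections, where $\sigma$ is a Hermitian Pauli matrix. These have finite order and entries in $\mathbb Q(\sqrt{-1})$, so $|N_0\cap Z|=4$.

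Hence some module $W_0$ of the form $\nu^i\otimes T\otimes T^*$, or of the form $\nu^i\otimes T\otimes T$ with $p=2$, has type $a$. Its character vanishes on $E\setminus Z$, so it contains each of the $q^2$ linear characters once. This proves (b). If $X$ is not small and $u=\dim U$, then $q^2\le2^{(q-1)u}$. As $X\le N\circ\GL(U)$, the module $W_0\otimes U(a)$ proves (a).

For (c), note that $Y$ acts affinely on $\Delta$. If $p$ is odd, then $Y$ fixes the restriction of $\nu^{a/p}$. A nontrivial $p'$-element of $\mathrm{SL}(2,p)$ fixes no other point, so the orbit of $e$ has length $1$.

In case (ii) we have $q=4$. The orbits of $\Sp(4,2)\cong\sym_6$ on $\Delta$ have lengths $1,15$ if $4\mid a$. Otherwise $\Delta$ corresponds to the quadratic forms, and the lengths are $6,10$. An element of order $5$ has a unique fixed point, which lies in the shorter orbit.

In case (iii), $Y$ is soluble and $O_2(Y)=1$. So $Y$ normalises a Sylow $3$-subgroup $S$ of the symplectic group. The normaliser of $S$ is $\sym_3$ or $\sym_3\wr\C_2$, and its orbits on $\Delta$ have lengths $1,3$ or $1,6,9$. The group $S$ is regular on the longest of these, and only that orbit is longer than $2^{d-1}$. If it is the $Y'$-orbit of $e$, then $O_3(Y)=S\le Y'$ and $J=1$.
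\end{proof}

\section{Trees, and the proof of Theorem~\ref{perm}}

Let a finite group $X$ act on a finite rooted tree. For a node $v$ which is not a leaf, let $\ch(v)$ be its set of children, and call $k(v)=|\ch(v)|$ its \emph{degree}. Let $X_{[v]}$ be the kernel of the stabiliser $X_v$ on $\ch(v)$, and call $X_v/X_{[v]}$ the \emph{local group}. We say that $v$ is \emph{coprime} if its local group is a $p'$-group, and is a \emph{giant} if its local group is a giant.

The tree is \emph{tame} if every node other than a leaf is coprime or a giant. By induction on depth, a normal $p$-subgroup of $X$ fixes every node of a tame tree. A giant $w$ is \emph{tied} to a giant proper ancestor $v$ if $X_w\cap X_{[v]}\le X_{[w]}$. If it is not tied to $v$, then $X_w\cap X_{[v]}$ induces at least the alternating group on $\ch(w)$.

\begin{lemma}\label{path}
In a tame tree, let $v$ be a giant of degree $k$ and $w$ a proper descendant of $v$. Suppose that no node strictly between them is tied to $v$. Then $X_w$ induces on $\ch(v)$ a group between $I$ and $\sym_{k-1}$, where $I=\alt_{k-1}$ if $k\ge6$ and $I=\sym_4$ if $k=5$.
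\end{lemma}

\begin{proof}
This is clear if $w\in\ch(v)$. Suppose that it holds for the parent $z$ of $w$. If $z$ is a giant, then $X_z\cap X_{[v]}$ is transitive on $\ch(z)$, so $X_w$ and $X_z$ induce the same group. If $z$ is coprime, then $X_w$ contains every $p$-element of $X_z$, and $I$ is generated by $p$-elements.
\end{proof}

For $H\le\GL(V)$, an \emph{$H$-tree} is an $H$-invariant rooted tree of nonzero subspaces, with root $V$, in which each node other than a leaf is the direct sum of at least two children. Give weight $2^{d-1}$ to a leaf of dimension $d$, weight $1$ to a coprime node, and weight $2^{k(v)-1}$ to any other node $v$. The \emph{weight} $\omega$ of the tree is the product of these numbers. It does not increase when $H$ is replaced by a subgroup.

If $H_w$ is irreducible and primitive on a leaf $w$, we write $Z_w,E_w,Y_w$ for the groups $Z,E,Y$ of Section~2. We call $w$ \emph{small} if the group induced on it is small.

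\begin{proposition}\label{tree}
Suppose that the finite group $G\le\GL(V)$ permutes the summands of $V=U_1\oplus\cdots\oplus U_s$, and let $n=\dim V$. Then there are a subgroup $H$ and an $H$-tree, with each leaf inside some $U_i$, such that
\begin{equation}\label{budget}
|G:H|\,\omega\le2^{n-1}
\end{equation}
and the following hold.
\begin{enumerate}[{\rm (a)}]
\item For each leaf $w$, the group $H_w$ is irreducible and primitive on $w$.
\item The tree is tame.
\item No giant is tied to an ancestor.
\item If $p=2$ and $w$ is a small leaf with $Y_w$ insoluble, then $H_w\cap H_{[v]}$ has nontrivial image in $Y_w$ for each giant ancestor $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $G$ and the tree with leaves $U_1,\dots,U_s$ satisfy \eqref{budget}. Among all pairs satisfying \eqref{budget}, with each leaf inside some $U_i$, choose one with $|H|$ minimal and, subject to this, with as many nodes as possible.

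We use the following construction. Let $B\le H_v$ have index $i$, and let $m=|v^H|$. The cosets of $B$ in $H$ form $m$ fibres of size $i$ over $v^H$. Choose one point in each fibre, and let $H^*$ be the stabiliser of this set. Then $|H:H^*|\le i^m$, and for each $u\in v^H$ we have $H^*_u\le B^h$ for some $h$ with $v^h=u$. We call this \emph{restricting to $B$}.

(a) Otherwise $H_w$ permutes the summands of a proper decomposition of $w$. Add these summands and their translates as new leaves. Since $(k-1)+\sum_{i=1}^k(d_i-1)=\sum_i d_i-1$, the weight does not increase, contrary to the choice of the tree.

(b) Let $v$ be a node of degree $k$ which is not coprime. If its local group is not primitive, then it preserves a proper partition of $\ch(v)$ with a part of size at least $2$. Insert a new node for each such part, and do the same at the translates of $v$. By the same identity the weight does not increase, a contradiction. So the local group is primitive.

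If it is not a giant, restrict to the preimage of the subgroup given by Lemma~\ref{index}. This costs index at most $2^{(k-1)m}$ and divides the weight by at least as much. Thus \eqref{budget} holds for a proper subgroup of $H$, a contradiction.

(c) Suppose that $w$ is tied to $v$, with $w$ of least depth for this $v$, and put $k=k(v)$ and $m=|v^H|$. By Lemma~\ref{path}, the local group at $w$ is a quotient of a group between $I$ and $\sym_{k-1}$. Hence $k\ge6$ and $k(w)=k-1$. Restrict to $H_{[v]}$, at a cost of at most $(k!)^m$. The local groups at the translates of $w$ become trivial, and there are at least $km$ of these. As $k!\le2^{k(k-2)}$, this contradicts the minimality of $H$.

(d) Suppose that the image is trivial, and define $k$ and $m$ as before. Then $\dim w=4$ and $Y_w\le\sym_6$, so $k\in\{6,7\}$ by Lemma~\ref{path}. Put $t=|w^H|\ge km$, and restrict to $H_{[v]}$. The stabiliser of each $u\in w^H$ now induces a subgroup of $E_u$, and this has an abelian subgroup of index at most $4$. Restrict to such subgroups on each orbit in $w^H$, and split each $u$ into four lines fixed by its stabiliser. The total cost is at most $(k!)^m4^t$, and the weight is divided by at least $2^{(k-1)m}8^t$. Since $k!\le2^{2k-1}$ for $k=6,7$, we again have a contradiction.
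\end{proof}

\begin{proof}[Proof of Theorem~\ref{perm}]
We may assume that $N\le\Phi(G)$. For each prime $p\le n$, apply Proposition~\ref{tree} to the coordinate lines of $\CC^n$. This gives a subgroup $H$ of index at most $2^{n-1}$. The group $H\cap O_p(G)$ fixes every leaf, so it is trivial. If $A/N$ is an abelian normal $p$-subgroup of $G/N$, then $A$ is nilpotent, so $H\cap A$ is a $p'$-group. Hence $A/N$ acts faithfully on the cosets of $HN$.

The quotient of $G/N$ by its soluble radical acts faithfully on at most $n$ points, by~\cite{KP}. No minimal normal subgroup of $G/N$ is trivial in all these actions. Their degrees sum to at most $(n-1)2^{n-1}+n\le n2^{n-1}$.
\end{proof}

\section{A subgroup of order prime to $p$}

We next show that, apart from one marked child at certain giants, the orbits on our tree are those of a $p'$-subgroup. We also need this subgroup to act nontrivially at small leaves. The proof passes to quotients, so we state the result for abstract trees, in which a node may have just one child.

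Let $X$ act on a tame tree in which no giant is tied to an ancestor. For a leaf $w$, let $X_w^*$ be the subgroup of $X_w$ fixing the children of every giant ancestor of degree $5$. Suppose that, for each $w$ in an $X$-invariant set of leaves, we are given a quotient $Y_w=X_w/D_w\ne1$, with $D_{w^x}=D_w^x$ and $O_p(Y_w)=1$, of one of the following kinds.
\begin{enumerate}[{\rm (i)}]
\item $p$ is odd, and $Y_w$ has no nonabelian simple subgroup.
\item $p=2$, and $Y_w$ is isomorphic to a subgroup of $\sym_6$ of order divisible by $5$. If $Y_w$ is insoluble, then $X_w\cap X_{[v]}\not\le D_w$ for each giant ancestor $v$.
\item $p=2$, and $Y_w$ is a $\{2,3\}$-group whose Sylow $3$-subgroup is normal and lies in the image of $X_w^*$.
\end{enumerate}
In kind (ii), $Y_w$ has a unique minimal normal subgroup. It is $\C_5$, $\alt_5$ or $\alt_6$, and it contains its centraliser.

\begin{proposition}\label{J}
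Under these hypotheses, $X$ has a $p'$-subgroup $J$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item If $w$ is coprime, then $J_w$ and $X_w$ have the same orbits on $\ch(w)$.
\item If $w$ is a giant of degree $k$, then $J_w$ is transitive on $\ch(w)$ if $p\nmid k$, and has orbits of lengths $1$ and $k-1$ otherwise.
\item The image of $J_w$ in $Y_w$ is nontrivial, and has order divisible by $5$ in kind \textup{(ii)}.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|X|$, the case $X=1$ being trivial. Let $K$ be a minimal normal subgroup of $X$.

{\sc Step 1. The action of $K$.}\quad
If $K$ is a $p$-group, then it fixes every node and has trivial image in each $Y_w$. If $K$ is a $p'$-group, then $K_w\le X_{[w]}$ for each giant $w$.

Suppose that $K$ is nonabelian of order divisible by $p$. We claim that $K_w=\prod_SS_w$ for each node $w$, where $S$ runs over the simple factors of $K$, and that each $S$ satisfies one of the following:
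\begin{enumerate}[{\rm (1)}]
\item $S$ fixes $w$;
\item $S$ fixes a giant proper ancestor $v$ of $w$ and acts on $\ch(v)$ as $\alt_k$. The group $S_w\cong\alt_{k-1}$ is the stabiliser of a child of $v$, and it fixes every child of $w$.
\end{enumerate}
We argue by induction on depth, so we may assume all but the last assertion for $w$.

A factor satisfying (1) is subnormal in $X_w$. If it moves a child of $w$, then $w$ is a giant and the factor induces the alternating group. At most one factor does so.

Now let $S$ and $v$ be as in (2). By the same uniqueness, $X_v$ normalises $S$, and so $[S,X_{[v]}]\le S\cap X_{[v]}=1$. If $w$ is a giant, then $S_w$ centralises a group inducing at least the alternating group on $\ch(w)$, so $S_w\le X_{[w]}$. If $w$ is coprime, then $X_{[w]}$ contains all $p$-elements of $X_w$. For $k\ge6$, the group $S_w$ is generated by $p$-elements. For $k=5$, Lemma~\ref{path} gives a $2$-element $x\in X_w$ inducing a transposition on $\ch(v)$, and $S_w=[S_w,x]$. In both cases $S_w\le X_{[w]}$. This completes the claim for $w$, and gives the required description of $K_u$ for each child $u$.

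We now define a $p'$-subgroup $R\le K$. If $K$ is a $p'$-group, let $R=K$. If not, and $K$ fixes every node and is trivial in every $Y_w$, let $R=1$. In the remaining case the factors $S$ are alternating groups which act at giants, or else $p=2$ and they are $\alt_5$ or $\alt_6$. Let $R=\prod_SR_S$, with $R_S$ as in Lemma~\ref{R}. In every case $X=KN$, where $N=N_X(R)$, by the Frattini argument.

{\sc Step 2. Passing to $X/K$.}\quad
The group $\overline X=X/K$ acts on the tree of $K$-orbits $\overline w$. The children of $\overline w$ correspond to the $K_w$-orbits on $\ch(w)$. Thus coprime nodes remain coprime, and a giant either keeps its local group or becomes a node with one child. The new tree is tame and has no ties.

Consider a quotient $Y_w$. If $K_w\le D_w$, then $Y_w$ is a quotient of $\overline X_{\overline w}$ of the same kind, and we keep it. Suppose that $K_w\not\le D_w$.

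If $K$ is a $p'$-group, then $R_w=K_w$ already has the image required in (c), and we discard $Y_w$. We also discard $Y_w$ if a factor $S$ fixing $w$ has nontrivial image. In that case $Y_w$ has kind (ii), and $R_S\le R_w$ has order $5$.

Otherwise some $S_w$ as in (2) has nontrivial image. Note that $S_w\trianglelefteq X_w$. If $k\ge6$, then $Y_w$ is insoluble of kind (ii), and the image of $S_w$ is its socle. Since $X_w\cap X_{[v]}$ centralises $S$, it lies in $D_w$, contrary to hypothesis. Thus $k=5$, the image of $S_w\cong\alt_4$ has order $3$, and $Y_w$ has kind (iii).

In this last case $R$ is transitive on $\overline w$, so $\overline X_{\overline w}\cong N_w/(N_w\cap K)$. The group $N_w\cap K$ is a product of subgroups of factors fixing $w$, and of $2$-subgroups of groups $S_w\cong\alt_4$. All of these are trivial in $Y_w$, because $Y_w$ is soluble and $O_2(Y_w)=1$. So the image $\overline Y$ of $N_w$ in $Y_w$ is a quotient of $\overline X_{\overline w}$.

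An element of $X_w^*$ centralises the factors satisfying (2). It can therefore be moved into $N\cap X_w^*$ by an element of the product of the other factors, without changing its image. Hence the image of $N\cap X_w^*$ contains $O_3(Y_w)$. As $O_3(Y_w)$ contains its centraliser in $Y_w$, we have $O_2(\overline Y)=1$. Thus $\overline Y$ has kind (iii) for $\overline X$, and we use it in place of $Y_w$.

{\sc Step 3. Lifting.}\quad
Induction gives a subgroup $\overline J\le\overline X$. Choose a $p'$-subgroup $J_1\le N$ which maps onto $\overline J$, and put $J=RJ_1$.

We claim that the stabiliser of $\overline w$ in $J$ is $RJ_w$. This is clear if $R=K$ or $K$ fixes every node. Otherwise we use induction on depth, and let $u\in\ch(w)$. The stabiliser of $\overline u$ in $J$ is the product of $R$ with the stabiliser in $J_w$ of the $K_w$-orbit of $u$. If $K_w\le X_{[w]}$, the latter group is $J_u$. If not, it is $J_w$. In that case the orbits of the normal subgroup $R_w$ on $\ch(w)$ have distinct lengths, so $J_w$ fixes them and $J_w=R_wJ_u$. This proves the claim.

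It follows that $J_w$ maps onto $\overline J_{\overline w}$. Property (a) follows, since $K_w\le J_w$ or $K_w\le X_{[w]}$ at a coprime node. Property (b) comes from $\overline J$ if $K_w\le X_{[w]}$, and from $R$ otherwise. Property (c) comes from $R$ for the discarded quotients, and from $\overline J$ for the others.
\end{proof}

\section{Proof of Theorem~\ref{char}}

We prove the bound here. Example~\ref{ex} shows that it is attained.

{\sc Step 1. Making $L$ scalar on summands.}\quad
Write the homogeneous components of $\CC^n$ for $L$ as $T_i\otimes U_i$, where $L$ is irreducible on $T_i$ and trivial on $U_i$. An element of $G$ maps each $T_i\otimes U_i$ to some $T_j\otimes U_j$ by a map $\alpha_i\otimes\beta_i$. Fix bases of the $T_i$. Let $\widetilde G$ be the group of all families $(\alpha_i,\beta_i)_i$ which arise in this way and satisfy $(\det\alpha_i)^{|L|}=1$.

The kernel $L_0$ of the surjection $\widetilde G\to G$ acts by scalars on each $U_i$. It is a $p'$-group, since $\dim T_i$ divides $|L|$. As $M$ centralises $L$, it lifts to $\widetilde G$ with all $\alpha_i=1$, and this lift is faithful on $\bigoplus_iU_i$. The group $L$ lifts with all $\beta_i=1$. So it suffices to prove the theorem for the images of $\widetilde G$, $M$ and $L_0$ on $\bigoplus_iU_i$.

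We may therefore assume that $G$ permutes the summands of a decomposition, on each of which $L$ acts by scalars. Take $H$ and an $H$-tree as in Proposition~\ref{tree}.

{\sc Step 2. The subgroup $H_1$.}\quad
Apply Proposition~\ref{J} to $H$, using the groups $Y_w$ at small leaves. We omit those $w$ for which $p=2$, $5\nmid|Y_w|$ and the image of $H_w^*$ does not contain $O_3(Y_w)$. All the others have kind (i), (ii) or (iii). Let $J$ be the resulting $p'$-subgroup.

At each giant $v$ with $p\mid k(v)$, mark the child fixed by $J_v$. At each giant of degree $5$, mark the group of order $5$ induced by $J_v$ on $\ch(v)$. Let $H_1$ be the stabiliser in $H$ of this marking. Then $J\le H_1$. There are at most $k(v)$ or $6$ possible marks at $v$, so
\begin{equation}\label{marks}
|H:H_1|\le\prod_{v\text{ giant}}2^{k(v)-1}.
\end{equation}
By Proposition~\ref{J}(a,b) and induction on depth, $J$ and $H_1$ have the same orbits on the nodes.

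For an omitted leaf $w$, the group $(H_1)_w$ induces a $2$-group on the children of each giant ancestor of degree $5$. Its $3$-elements therefore lie in $H_w^*$, so its image in $Y_w$ does not contain $O_3(Y_w)$. Hence, at every small leaf, the images of $J_w$ and $(H_1)_w$ satisfy one of the conditions (i)--(iii) of Lemma~\ref{prim}(c).

{\sc Step 3. Extending $\lambda$.}\quad
Put $\mathcal Z=\prod_wZ_w$ and $\mathcal E=\prod_wE_w$, where $w$ runs over the leaves. The group $M_1=M\cap H_1$ fixes every leaf, so $M_1\le\mathcal E$. Also $L\le\mathcal Z$.

We identify the algebraic characters of the torus $\mathcal Z$ with integer vectors $(a_w)$. Let $a_0$ be one which agrees with $\lambda$ on $M_1\cap\mathcal Z$. Choose an integer $c$ with $c|J|\equiv1\pmod{|M|}$ and $c\equiv0\pmod{|L|}$, and put
\[
a=c\sum_{x\in J}a_0^x.
\]
Then $a$ agrees with $\lambda$ on $M_1\cap\mathcal Z$, is trivial on $L$, and is $J$-invariant. Since $J$ and $H_1$ have the same orbits on the leaves, $a$ is $H_1$-invariant.

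Let $\Sigma$ be the set of small leaves $w$ with $p\mid a_w$, and let $\mathcal E_0=\mathcal Z\prod_{w\in\Sigma}E_w$. Then $[\mathcal E,\mathcal E_0]\le\ker a$. So $\mathcal E_0$ has linear characters which agree with $a$ on $\mathcal Z$ and with $\lambda$ on $M_1\cap\mathcal E_0$. They form a coset of a finite $p$-group, and averaging over $J$ gives a $J$-invariant one, say $e$. Write $e_w$ for its restriction to $E_w$, where $w\in\Sigma$.

Together $\lambda$ and $e$ define a linear character of $M_1\mathcal E_0$. Choose an irreducible character $\psi=\bigotimes_w\psi_w$ of $\mathcal E$ lying over it. Then $\psi_w$ has type $a_w$ for every $w$, and $\psi_w=e_w$ for $w\in\Sigma$.

{\sc Step 4. The representation.}\quad
Choose one leaf $w$ from each $H_1$-orbit. If $w\notin\Sigma$, let $W_w$ be the module of type $a_w$ given by Lemma~\ref{prim}(a). If $w\in\Sigma$, let $W_w$ be the span of the $(H_1)_w$-orbit of the line affording $e_w$ in Lemma~\ref{prim}(b). In both cases $W_w$ is a module for $\mathcal E(H_1)_w$, and $\dim W_w\le2^{\dim w-1}$. In the second case this follows from Step~2 and Lemma~\ref{prim}(c).

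Tensor induce each $W_w$ to $\mathcal EH_1$, using a transversal contained in $J$, and let $W$ be the tensor product of the resulting modules. As $a$ and $e$ are $J$-invariant, the restriction of $W$ to $\mathcal E$ contains $\psi$. Hence the subspace $W^\lambda$ on which $M_1$ acts by $\lambda$ is nonzero. It is $H_1$-invariant, and $L\cap H_1$ acts trivially on it.

Since $H_1\cap(M\times L)=M_1\times(L\cap H_1)$, we can extend the action on $W^\lambda$ to $H_1ML$, with $M$ acting by $\lambda$ and $L$ acting trivially. Induce this module to $G$, and let $\chi$ be an irreducible constituent. Then $\chi$ lies over $\lambda$ and $L\le\ker\chi$. By \eqref{marks} and \eqref{budget},
\[
\chi(1)\le|G:H|\prod_{v\text{ giant}}2^{k(v)-1}\prod_{w\text{ leaf}}2^{\dim w-1}=|G:H|\,\omega\le2^{n-1}.\qed
\]

\section{Proof and examples for Theorem~\ref{quot}}

To apply Theorem~\ref{char} to a noncentral chief factor, we need a character of that factor with a short orbit.

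\begin{lemma}\label{orbit}
Let $X$ act on a set $\Omega$ of size at most $m$, where $m\ge2$, and let $U$ be a composition factor of $\F_p^\Omega$. Then $X$ has an orbit of length $2^{O(m^{2/3}\log m)}$ on the nonzero vectors of $U$. The implied constant is absolute.
\end{lemma}

\begin{proof}
If $X_0\le X$, then an irreducible $X_0$-submodule of $U$ is a composition factor of $\F_p^\Gamma$ for some $X_0$-orbit $\Gamma$. Thus, at the cost of a factor $|X:X_0|$, we may replace $X$ by $X_0$, and $\Omega$ by an invariant set containing $\Gamma$.

We may therefore assume that $X$ is transitive, and also that $|\Omega|\ge m^{1/3}$. Choose blocks $B\subset B'$, with no block strictly between them, such that $b=|B|<m^{1/3}\le|B'|$. The kernel on the translates of $B'$ has index at most $\lfloor m^{2/3}\rfloor!$. After passing to it, we may assume that $\Omega=B'$, and that $X$ induces a normal subgroup of a primitive group on the $k$ translates of $B$ in $B'$. Let $K$ be the kernel of this action. By the first paragraph, $K$ has an orbit of length at most $b!$ on the nonzero vectors of $U$.

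If $k\le2b+4$, then $|X:K|\le(2b+4)!$. If $k>2b+4$ and $X/K\not\ge\alt_k$, then $|X:K|<50k^{\sqrt k}$ by \cite[Corollary 1.1]{Ma}. The result follows in both cases.

Otherwise choose an odd prime $\ell$ with $b<\ell\le2b+1$, and an $\ell$-element $x$ inducing an $\ell$-cycle on the $k$ blocks. Then $x$ moves at most $\ell b\le3m^{2/3}$ points. If $x$ is trivial on $U$, then so is its normal closure. That subgroup covers $\alt_k$, so an $X$-orbit on $U$ is a union of at most two $K$-orbits of equal length. If $x$ is not trivial on $U$, then $U$ has a nonzero vector represented by some $y(x-1)\in\F_p^\Omega$. This has at most $\ell b$ nonzero coordinates, and hence at most $m^{\ell b}$ translates.
\end{proof}

\begin{lemma}\label{chief}
Let $G\le\GL(n,\CC)$ be finite, and let $A$ be a chief factor of $G$ inside a normal $p$-subgroup $M$. Then $A$ has a nontrivial character whose $G$-orbit has length $2^{O(n^{4/5}\log n)}$.
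\end{lemma}

\begin{proof}
Take a $G$-tree with as many nodes as possible. Each local group is then primitive or trivial, and each leaf is primitive. Filter $M$ by the subgroups fixing all nodes up to a given depth, and then by $M\cap\prod_wZ_w$. As a $G$-module, $A$ is a composition factor of one of the following:
\begin{enumerate}[{\rm (1)}]
\item the product, over a $G$-orbit of nodes, of the largest normal $p$-subgroups of the local groups;
\item the product of the groups $E_w/Z_w$ over a $G$-orbit of leaves;
\item the group $M\cap\prod_wZ_w$.
\end{enumerate}

A nontrivial normal $p$-subgroup of a primitive group is regular and elementary abelian. Its dual, the space of affine functions modulo constants, is a section of the permutation module. Permutation modules are self-dual. So in cases (1) and (3), the dual of $A$ is a composition factor of a permutation module of degree at most $n$.

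In case (2), let $|E_w/Z_w|=q^2$. There are at most $n/q$ leaves in the orbit. If $q>n^{1/5}$, then $|A|\le q^{2n/q}=2^{O(n^{4/5}\log n)}$. If $q\le n^{1/5}$, then the product is a quotient of the permutation module on the disjoint union of the sets $E_w/Z_w$, which has degree at most $n^{6/5}$. Now apply Lemma~\ref{orbit}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{quot}]
Let $Q=G/N$, where we may assume that $N\le\Phi(G)$. A $p$-subgroup of $G$ is monomial, so it has an abelian normal subgroup of rank at most $n$ and index at most $p^{n-1}$. Thus every elementary abelian section of $G$ has rank less than $2n$. We treat three kinds of minimal normal subgroup $A$ of $Q$.

{\sc Case 1. $A$ is a $p$-group with $p>2n+1$.}\quad
By Feit and Thompson~\cite{FT}, the Sylow subgroups of $G$ for such primes are normal and abelian. Let $D$ be their product, and write $G=D\rtimes C$. The character group $D^*$ is generated by the at most $n$ characters of $D$ occurring in $\CC^n$, and $C$ permutes these.

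As the action is coprime, each $\mathbb Z_pC$ involved is a product of matrix rings over discrete valuation rings. So the submodule $(D/(D\cap N))^*$ of $D^*$ is isomorphic to a quotient of $D^*$. It therefore has a $C$-invariant generating set of size at most $n$. Let $D$ act diagonally by these characters, and let $C$ permute the coordinates. Since $N$ is nilpotent, $N=(N\cap D)\times(N\cap C)$ and $N\cap C$ centralises $D$. We obtain one representation of $Q$, of degree at most $n$, which is faithful on every $A$ in this case.

{\sc Case 2. $A$ is a $p$-group with $p\le2n+1$.}\quad
The preimage of $A$ in $G$ is nilpotent. Write it as $M\times L$, where $M$ is a $p$-group and $L$ is a $p'$-group. Then $N=(M\cap N)\times L$ and $A\cong M/(M\cap N)$. Choose $\lambda$ as in Lemma~\ref{chief}, apply Theorem~\ref{char} to its stabiliser, and induce to $G$. This gives a representation of $Q$ which is faithful on $A$ and has degree at most $2^{n+O(n^{4/5}\log n)}$.

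{\sc Case 3. $A=S^t$ with $S$ nonabelian simple.}\quad
Here $t<2n$. By Feit and Tits~\cite{FTi}, either $S$ has a nontrivial projective representation of degree at most $n$, or $S\le\Sp(2a,2)$ with $2^a\le n$. In both cases $\rdim(S)\le n^2$. Also $|\mathrm{Out}(S)|\le\log_2|S|$ by a result of Kohl (see \cite[Lemma 2.3(b)]{GPRV}), and $|S|\le j(n)$. Induce a faithful representation of $S$ to $\mathrm{Aut}(S)$, pull it back to $N_Q(S)$, and induce to $Q$. The result is faithful on $A$, and its degree is bounded by a polynomial in $n$.

Start with the representation from Case~1. While the kernel is nontrivial, choose a minimal normal subgroup of $Q$ inside it, and add the representation from Case~2 or Case~3. The chosen subgroups generate their direct product. By the bound on ranks, there are $O(n^2)$ of them, and the upper bound follows.
\end{proof}

Our last example shows that Theorem~\ref{char} is sharp, and gives the lower bound in Theorem~\ref{quot}.

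\begin{example}\label{ex}
Let $n=2^j$, and identify the coordinates with the leaves of the binary tree whose automorphism group is $P_j$. Leaves have height $0$. For a node $x$ of height $h$, let $t_x$ be the diagonal matrix with entry $\exp(2\pi i/2^{h+1})$ at the $2^h$ leaves below $x$, and entry $1$ elsewhere. The $t_x$ generate a normal $2$-subgroup $M$ of $G_j$.

A character of the base group of $G_j$ is given by a vector $a\in(\mathbb Z/2^{j+1}\mathbb Z)^n$. Let $a(x)$ be the sum of its entries below $x$. The character maps each $t_x$ to $(-1)^h$ if and only if
\begin{equation}\label{cong}
a(x)\equiv h2^h\pmod{2^{h+1}}\quad\text{for every node $x$, of height $h$.}
\end{equation}
These congruences can be solved from the root downwards: if $a(x)$ satisfies \eqref{cong} and one child of $x$ receives the value $(h-1)2^{h-1}$, then both children satisfy \eqref{cong}. Hence $\lambda(t_x)=(-1)^h$ defines a $G_j$-invariant character of $M$ of order $2$.

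Let $a$ satisfy \eqref{cong}, and let $y,z$ be the children of $x$. If $a(y)=a(z)$, then $a(x)=2a(y)\equiv(h-1)2^h\pmod{2^{h+1}}$, which is false. So $a$ has trivial stabiliser in $P_j$. By Clifford's theorem, every irreducible character of $G_j$ over $\lambda$ has degree $|P_j|=2^{n-1}$.

For general $n\ge2$, write $n$ as a sum of $s$ distinct powers of $2$, so that $2^s\le n+1$. Let $G$, $M$ and $\lambda$ be the products of the corresponding groups and characters, using the trivial group for a summand $1$. Every irreducible character of $G$ over $\lambda$ has degree $2^{n-s}$. A faithful representation of $G/\ker\lambda$ has a constituent over $\lambda$, so
\[
f(n)\ge\rdim(G/\ker\lambda)\ge2^{n-s}\ge\frac{2^n}{n+1}.
\]
\end{example}

\end{document}
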